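\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The hybrid Weyl bound for quadratic twists]
{A short proof of the hybrid Weyl bound for quadratic twists of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young showed that the Conrey--Iwaniec cubic moment of quadratic twists of
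$GL_2$ $L$-functions satisfies the Lindel\"of bound on average, uniformly in the
conductor of the twist and in the weight or spectral parameter. We give a short
proof of the whole of his theorem. Poisson summation in two variables, with
exactly evaluated sums and integrals, turns the moment into a bilinear form in
divisor functions. This form is bounded using Cauchy's inequality, the second
derivative test, and Deligne's bound for one character sum.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The cubic moment}
Fix an odd squarefree integer $q\ge1$, and write $\chi=\chi_q$ for the Jacobi
symbol modulo $q$. Let $B_k(q)$ be the set of holomorphic newforms of weight $k$
and level dividing $q$. Let $u_j$ run over the Maass newforms of level dividing
$q$, with spectral parameters $t_j$. The central values of the twists of these
forms by $\chi$ are nonnegative \cite{W,KZ,KS,Guo}, so a bound for their cubic
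moment bounds each of them.

Conrey and Iwaniec \cite{CI} bounded this moment by $q^{1+\eps}$ when the weight
or spectral parameter is bounded, and so reached the Weyl exponent in the
$q$-aspect. For $q=1$, the corresponding results in the spectral and weight
aspects are due to Ivi\'c \cite{Iv} and Peng \cite{Pen}. Young
\cite[Theorem 1.1]{Y} obtained the following common generalization, which is
the subject of this paper.

\begin{theorem}[Young]\label{thm:main}
For all even $k\ge12$ and all $T\ge0$,
\begin{align}
\sum_{f\in B_k(q)}L(f\times\chi,1/2)^3&\ll_\eps(kq)^{1+\eps},\label{eq:holo}\\
\sum_{T\le t_j\le T+1}L(u_j\times\chi,1/2)^3&\ll_\eps(q(1+T))^{1+\eps},\label{eq:maass}\\
\int_T^{T+1}|L(1/2+it,\chi)|^6\,dt&\ll_\eps(q(1+T))^{1+\eps}.\label{eq:eis}
\end{align}
\end{theorem}

The parity conditions in \cite{Y} have been dropped, since they only exclude
terms that vanish.

Besides standard facts about $L$-functions and the Petersson and Kuznetsov
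formulas, our proof quotes two results, both of which are also inputs to
\cite{CI} and \cite{Y}. They are the nonnegativity of the central values and the
bound \eqref{eq:deligne} for a character sum over a finite field. No moment
estimate or reciprocity formula is assumed.

\subsection{Comparison with earlier work}
The proofs of such bounds that we know follow one of two routes. The first
\cite{CI,Y,PY} applies the approximate functional equation to all three factors,
and then Poisson summation in three variables. In \cite{Y} this requires both
signs of the Kuznetsov formula, an analysis of three Bessel transforms, iterated
stationary phase expansions, and the evaluation in \cite{CI} of a three-variable
sum of Kloosterman sums. The main theorem of \cite{CI} is also used there, to
cover the range where $T$ is small compared with $q$. The second route first
establishes a spectral reciprocity formula of Motohashi's type \cite{Mo}, by
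regularization or analytic continuation, and then estimates its degenerate terms
and its dual weight; see \cite{N,Wu,BFW,GHLN}.

The argument below has no stationary phase expansions, no regularized periods,
and no continuation of moments. It uses only the same-sign trace formula, and it
treats every range of $q$ and $T$, including $q=1$, at once. The archimedean
analysis consists of the elementary Lemma \ref{lem:A} and one application of the
second derivative test.

Several ideas are borrowed. The closest earlier arguments are those of Ivi\'c
\cite{Iv} and Frolenkov \cite{F} for $q=1$. They insert the third $L$-value into
the formula of Kuznetsov and Motohashi for a twisted second moment (see
\cite{Mo,BF}). Lemma \ref{lem:second} is a variant of that formula with a
character; compare also Bykovskii \cite{By}. Separating $ad$ from $bc$ in the
equation $ad-bc=n$ is the classical counterpart of the ``$2+2$'' form of
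Motohashi's formula in \cite{Wu,BFW}, and the dual kernel is described in
\cite{BFW} as a Mellin transform of a function of Legendre type. Section
\ref{sec:arith} is a version of the large sieve step of \cite{CI,Y}. Our
contribution is to estimate the divisor sum directly as a bilinear form, one
Bessel order at a time, together with the devices in Sections \ref{sec:afe},
\ref{sec:poisson} and \ref{sec:analytic} that make this short.

\subsection{Conventions}
The letter $\eps$ denotes a small positive number that may change from line to
line. Implied constants may depend on $\eps$. We write $e(x)=e^{2\pi ix}$,
$\tau$ for the divisor function, and $R_q(m)=\sum_{r\mid(q,m)}r\mu(q/r)$ for the
Ramanujan sum.

\section{Sketch of the argument}
This section is only a guide, and nothing in it is used later. Consider
holomorphic forms of weight $k=2s$. We write one factor $L(f\times\chi,1/2)$ as a
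sum over $n\ll qs$. The other two factors are written as Dirichlet series with a
very weak exponential damping. After the Petersson formula, we apply Poisson
summation to these two series. The Fourier integral is then a Laplace transform
of a Bessel function, and is exactly a Legendre function. The dual sum runs over
the solutions of $ad-bc=n$. Its summand essentially depends only on $l=ad$ and
$m=bc$, and summing over $n$ frees these two variables. Apart from terms of size
$(qs)^\eps$, the harmonically weighted moment becomes roughly
\begin{equation}\label{eq:sketch}
\frac1q\sum_{|l|,|m|\ll qs}\frac{\tau(|l|)\tau(|m|)}{\sqrt{|lm|}}\,
K(l,m)\,\Psi(\log|l/m|).
\end{equation}
Here $K$ is a matrix indexed by residues modulo $q$, with norm $O(q^{1+\eps})$.
If the Fourier transform of $\Psi$ has size $1/s$ and width $s$, then Cauchy's
inequality bounds \eqref{eq:sketch} by $(qs)^\eps$, as required.

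The second derivative test gives this bound for the Fourier transform, except
near one inflection point of the phase. At that point the leading terms for the
weights $k$ and $k+4$ have opposite signs. By positivity we may add these two
moments, and the difficulty disappears. For Maass forms there is no inflection
point.

\section{Setup and quoted results}
From now on $f$ denotes a form in $B_k(q)$, a Maass newform $u_j$, or the
Eisenstein series $E_t$ with eigenvalues $\sum_{ad=n}(a/d)^{it}$, $t\in\R$. In
the last two cases $t_f$ is the spectral parameter. We have
$L(f\times\chi,z)=\sum_n\lambda_f(n)\chi(n)n^{-z}$, and we abbreviate
\[
L(f)=L(f\times\chi,1/2)\ge0,\qquad\text{so that}\qquad
L(E_t)=|L(1/2+it,\chi)|^2.
\]
If $f\in B_k(q)$ and $i^k\ne\chi(-1)$, or if $f$ is an odd Maass form, the root
number is $-1$ and $L(f)=0$. In all other cases $L(f\times\chi,1/2+w)$ becomes an
even function of $w$ after multiplication by
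\[
\Big(\frac q{2\pi}\Big)^w\Gamma\Big(\frac k2+w\Big)\qquad\text{or}\qquad
\gamma(w,t_f)=\Big(\frac q\pi\Big)^w
\prod_\pm\Gamma\Big(\frac{\frac12+\kappa+w\pm it_f}2\Big),
\]
respectively, where $\kappa=(1-\chi(-1))/2$. The product is entire, except that
for $q=1$ and $f=E_t$ it has poles at $w=\pm\frac12\pm it$.

Let $(mn,q)=1$. The Petersson formula for $\Gamma_0(q)$, with each oldclass
collected into a single term, reads
\begin{equation}\label{eq:petersson}
\sum_{f\in B_k(q)}\omega_f\lambda_f(m)\lambda_f(n)=\mathbf 1_{m=n}
+2\pi i^k\sum_{q\mid c}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
\end{equation}
For the Kuznetsov formula we write
$\int\Phi(f)\,d\omega(f)=\sum_j\omega_j\Phi(u_j)+\int_\R\omega(t)\Phi(E_t)\,dt$.
If $H$ is even, holomorphic and rapidly decaying in $|\Im t|\le1$, then
\begin{multline}\label{eq:kuznetsov}
\int H(t_f)\lambda_f(m)\lambda_f(n)\,d\omega(f)
=\frac{\mathbf 1_{m=n}}\pi\int_\R H(t)\,t\tanh(\pi t)\,dt\\
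+2i\sum_{q\mid c}\frac{S(m,n;c)}c\int_\R
J_{2it}\Big(\frac{4\pi\sqrt{mn}}c\Big)\frac{H(t)\,t}{\cosh\pi t}\,dt.
\end{multline}
The weights satisfy
\begin{equation}\label{eq:lower}
\omega_f\gg(kq)^{-1-\eps},\qquad
\omega_j\gg q^{-1-\eps}(1+|t_j|)^{-\eps},\qquad
\omega(t)\gg q^{-1-\eps}|\zeta(1+2it)|^{-2}.
\end{equation}
For these statements see \cite[\S\S2--3]{CI}, and \cite{Iw} for the bound on
$\omega_j$. To discard negligible errors we also use the standard upper bounds
\begin{equation}\label{eq:mass}
\sum_{f\in B_k(q)}\omega_f\ll1,\qquad
\int_{|t_f|\le R}d\omega(f)\ll R^2\quad(R\ge1).
\end{equation}
The first follows from \eqref{eq:petersson} with $m=n=1$, and the second is
contained in \cite[Theorem 2]{DI}.

Finally, for an odd prime $p$ and any character $\psi$ modulo $p$,
\begin{equation}\label{eq:deligne}
g(\chi_p,\psi):=\sum_{u,v\bmod p}\chi_p\big(uv(u+1)(v+1)\big)\psi(uv-1)\ll p,
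\end{equation}
with an absolute implied constant. This consequence of Deligne's theorem is
\cite[Lemma 13.1]{CI}; see \cite{Xi} for another proof.

\section{Approximate functional equations and the main reduction}\label{sec:afe}
\subsection{Two damped factors}
For $0<\delta\le1$ put
\[
L_\delta(f)=\sum_{m\ge1}\frac{\lambda_f(m)\chi(m)}{\sqrt m}e^{-2\pi\delta m/q}
=\frac1{2\pi i}\int_{(2)}L(f\times\chi,\tfrac12+w)\,\Gamma(w)
\Big(\frac{2\pi\delta}q\Big)^{-w}dw.
\]
Let $X=qk$ or $X=q(1+|t_f|)$, as appropriate. We move the contour to
$\Re w=-1/2$ and use the convexity bound. This gives $L(f)\ll X$ and
$L_\delta(f)=L(f)+O(\delta^{1/2}X^2)$. Hence, for $\delta\le1/2$,
\begin{equation}\label{eq:cube}
L(f)^3=L(f)\big(2L_{2\delta}(f)^2-L_\delta(f)^2\big)+O(\delta^{1/2}X^5).
\end{equation}
This combination (Richardson extrapolation) is chosen to annihilate multiples of
$1/\delta$. There is one exception to \eqref{eq:cube}. When $q=1$ and $f=E_t$, we
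cross poles at $w=\frac12\pm it$. Integrating around the union of the discs of
radius $1/4$ about them shows that they add $O(\delta^{-1}e^{-|t|})$ to
$L_\delta(f)$. In this case \eqref{eq:cube} has the additional error
\begin{equation}\label{eq:extra}
O(\delta^{-2}e^{-|t|}X^3).
\end{equation}

Now suppose $(m_1m_2n,q)=1$. We use
$\lambda_f(m_1)\lambda_f(n)=\sum_{r\mid(m_1,n)}\lambda_f(m_1n/r^2)$, apply
\eqref{eq:petersson} to the pair $(m_1n/r^2,m_2)$, and call the modulus $c/r$.
The Kloosterman sums combine by the well-known identity of Selberg's type
\[
\sum_{r\mid(m_1,n,c)}rS\Big(\frac{m_1n}{r^2},m_2;\frac cr\Big)
=\sum_{\substack{a,d\bmod c\\ ad\equiv n\bmod c}}e\Big(\frac{am_1+dm_2}c\Big)
=:S(m_1,m_2,n;c).
\]
To check it, sort the right side by $r=(d,c)$. Then $r\mid n$, the congruence
determines $a$ modulo $c/r$, and the sum over the $r$ lifts of $a$ vanishes unless
$r\mid m_1$. We obtain
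\begin{equation}\label{eq:twisted}
\sum_{f\in B_k(q)}\omega_f\lambda_f(n)\chi(n)L_\delta(f)^2
=\cD(n,\delta)+2\pi i^k\cK_{k/2}(n,\delta),
\end{equation}
where
\[
\cK_s(n,\delta)=\sum_{m_1,m_2\ge1}\frac{\chi(m_1m_2n)}{\sqrt{m_1m_2}}
e^{-2\pi\delta(m_1+m_2)/q}\sum_{c\ge1}\frac{S(m_1,m_2,n;qc)}{qc}
J_{2s-1}\Big(\frac{4\pi\sqrt{m_1m_2n}}{qc}\Big).
\]
The diagonal $\cD$ consists of the terms $m_1=rl$, $m_2=nl/r$ with $r\mid n$ and
$l\ge1$, so
\begin{equation}\label{eq:diag}
\cD(n,\delta)\ll\tau(n)n^{-1/2}\log(2q/\delta).
\end{equation}

\subsection{The third factor}
\begin{definition}
A \emph{cutoff of length $N$} is a function
\[
V(n)=\frac1{2\pi i}\int_{(2)}\widetilde V(w)n^{-w}\frac{dw}w,
\]
where $\widetilde V$ is holomorphic and $O(N^{\Re w}e^{-|w|})$ in
$0\le\Re w\le8$.
\end{definition}
Such a function satisfies $V(n)\ll_a(N/n)^a$ for $0<a\le8$. Define
\[
\cS_s(V)=\sum_{n\ge1}\frac{V(n)}{\sqrt n}
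\big(2\cK_s(n,2\delta)-\cK_s(n,\delta)\big),\qquad \Theta_s=e^{\pi|\Im s|}.
\]
We have $J_{2s-1}(x)\ll_s x^{11}$ for real $s\ge6$, and Poisson's integral gives
$J_{2s-1}(x)\ll\Theta_sx^{2\Re s-1}$ for $1/2\le\Re s\le13/2$. These bounds
justify the contour shift and the interchanges of sums and integrals in this
section. We now reduce Theorem \ref{thm:main} to the following statement.

\begin{proposition}\label{prop:main}
Let $0<\delta\le1/2$, let $V$ be a cutoff of length $N=q|s|$, and put
$\mathcal B=(N/\delta)^\eps+\delta N^7$.
\begin{enumerate}
\item If $s\ge6$ is real, then $\cS_s(V)+\cS_{s+2}(V)\ll\mathcal B$ and
$s^{-1}\cS_s(V)\ll\mathcal B$.
\item If $\Re s=13/2$, then $\Theta_s^{-1}\cS_s(V)\ll\mathcal B$.
\end{enumerate}
\end{proposition}

\subsection{Holomorphic forms}
We may assume $i^k=\chi(-1)$. Let $s=k/2$ and $\delta=(qk)^{-20}$. The
approximate functional equation \cite[Theorem 5.3]{IK} gives
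\[
L(f)=2\sum_n\frac{\lambda_f(n)\chi(n)}{\sqrt n}V_k(n),\qquad
\widetilde V_k(w)=\Big(\frac q{2\pi}\Big)^w\frac{\Gamma(s+w)}{\Gamma(s)}e^{w^2}.
\]
Since $|\Gamma(s+w)|\le\Gamma(s+\Re w)$ and
$\widetilde V_{k+4}/\widetilde V_k=(1+\frac ws)(1+\frac w{s+1})$, each of $V_k$,
$V_{k+4}$ and $s(V_k-V_{k+4})$ is a cutoff of length $qs$. By \eqref{eq:mass},
\eqref{eq:cube}, \eqref{eq:twisted} and \eqref{eq:diag},
\[
\cM_k:=\sum_{f\in B_k(q)}\omega_fL(f)^3=4\pi i^k\cS_s(V_k)+O((qk)^\eps).
\]
The analogous formula holds for $k+4$, with the same $\delta$. Moreover,
\[
\cS_s(V_k)+\cS_{s+2}(V_{k+4})
=\big(\cS_s(V_{k+4})+\cS_{s+2}(V_{k+4})\big)+s^{-1}\cS_s\big(s(V_k-V_{k+4})\big).
\]
So Proposition \ref{prop:main} gives $\cM_k+\cM_{k+4}\ll(qk)^\eps$. Positivity and
\eqref{eq:lower} yield \eqref{eq:holo}.

\subsection{Maass forms and Eisenstein series}
Let $T\ge2$ and $\delta=(qT)^{-20}$. Following Blomer \cite{Bl}, we cancel poles
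of the gamma factors by a polynomial. Put
$P(t)=\prod_{j=0}^5\big(t^2+(j+\frac12)^2\big)$, and define $W_t$ by
\[
\widetilde W_t(w)=P(t+iw)P(t-iw)\frac{\gamma(w,t)}{\gamma(0,t)}e^{w^2}.
\]
The factor $P(t+iw)P(t-iw)$ is even in $w$ and vanishes at
$w=\pm(j+\frac12)\pm it$ for $0\le j\le5$. Hence, for every even Maass form and
every Eisenstein series (also when $q=1$),
\begin{equation}\label{eq:afe}
P(t_f)^2L(f)=2\sum_n\frac{\lambda_f(n)\chi(n)}{\sqrt n}W_{t_f}(n).
\end{equation}
For the same reason $\widetilde W_t(w)$ is holomorphic for $|\Im t|\le6$ and
$0\le\Re w\le8$. It is even in $t$, and Stirling's formula bounds it in this
region by $O\big((1+|t|)^{24}(q(1+|t|))^{\Re w}e^{-|w|}\big)$. Thus
$(1+|t|)^{-24}W_t$ is a cutoff of length $q(1+|t|)$, uniformly for $|\Im t|\le6$.

We combine \eqref{eq:cube} and \eqref{eq:afe} in the form
\begin{equation}\label{eq:cubeMaass}
P(t_f)^2L(f)^3=2\sum_n\frac{\lambda_f(n)\chi(n)}{\sqrt n}W_{t_f}(n)
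\big(2L_{2\delta}(f)^2-L_\delta(f)^2\big)
+O\big((1+|t_f|)^{24}\delta^{1/2}X^5\big),
\end{equation}
adding $(1+|t|)^{24}$ times \eqref{eq:extra} in the exceptional case. This also
holds for odd Maass forms. Indeed, for those $L(f)=0$ and
$L_\delta(f)^2\ll\delta X^{2+\eps}$ by convexity, while the sum over $n$ is
$O((1+|t_f|)^{24}X^2)$ by the trivial bound $|\lambda_f(n)|\le\tau(n)\sqrt n$.
So there is no need to isolate the even spectrum.

Now take
\[
h(t)=T^{-36}P(t)\big(e^{-(t-T)^2}+e^{-(t+T)^2}\big)^2.
\]
Then $hP^2\ge0$ on $\R\cup i[-\frac12,\frac12]$, and $hP^2\gg1$ on $[T-2,T+2]$.
Also $(1+|t|)^{24}h(t)\ll e^{-||t|-T|}$ for $|\Im t|\le6$. We integrate
\eqref{eq:cubeMaass} against $h(t_f)\,d\omega(f)$. By \eqref{eq:mass}, the errors
contribute $O(\delta^{1/2}q^5T^7)$, plus $O(T^{40}e^{-T/2})$ when $q=1$. Both are
$O(1)$.

Apply \eqref{eq:kuznetsov} with $H(t)=h(t)W_t(n)$, exactly as in
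\eqref{eq:twisted}, and move the Bessel integral to $\Im t=-6$. No poles are
crossed, because $P$ vanishes at the intervening zeros of $\cosh\pi t$. Bounding
the diagonal by \eqref{eq:diag}, we find
\[
\int h(t_f)P(t_f)^2L(f)^3\,d\omega(f)
=4i\int_{\Im t=-6}\cS_{\frac12+it}(W_t)\frac{h(t)\,t}{\cosh\pi t}\,dt
+O(T(qT)^\eps).
\]
On this line $s=\frac12+it$ has real part $13/2$, and
$|\cosh\pi t|\asymp\Theta_s$. By Proposition \ref{prop:main} the right side is
$O(T(qT)^\eps)$. Positivity and \eqref{eq:lower} give
\begin{equation}\label{eq:window}
\sum_{T-2\le t_j\le T+2}L(u_j)^3
+\int_{T-2}^{T+2}\frac{|L(1/2+it,\chi)|^6}{|\zeta(1+2it)|^2}\,dt\ll(qT)^{1+\eps}.
\end{equation}
This proves \eqref{eq:maass}. Since $\zeta(1+2it)\ll\log(2+t)$ for $t\ge1$, it also
proves \eqref{eq:eis}, apart from the contribution of $0\le t\le1$.

For that range we may assume $q>1$, and we use H\"older's inequality as in
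\cite[(1.11)]{CI}. By \eqref{eq:window} we have
$\int_0^1t^2|L(1/2+it,\chi)|^6dt\ll q^{1+\eps}$, and $t^{-2/5}$ is integrable at
$0$. Using \eqref{eq:window} for $|t|\ge1$ as well, we see that
$Z(z)=e^{z^2}L(z,\chi)$ satisfies $\int_\R|Z(1/2+it)|\,dt\ll q^{1/6+\eps}$.
Cauchy's formula in the strip $1/2\le\Re z\le2$ gives $Z\ll q^{1/6+\eps}$ on
$\Re z=1/2+\eps$. As $Z\ll q$ on $\Re z=0$, the three lines theorem gives
$Z\ll q^{1/6+\eps}$ on $\Re z=1/2$. This completes the deduction of Theorem
\ref{thm:main} from Proposition \ref{prop:main}.

\section{Analytic properties of the Legendre function}
Throughout this section $\Re s\ge6$, and all estimates are uniform in $s$. For
$u\in\C\setminus(-\infty,0]$ let
\[
G_s(u)=\int_0^1\frac{(x(1-x))^{s-1}}{(x+u)^s}\,dx.
\]
This is the Legendre function $2Q_{s-1}(1+2u)$. The two identities below are
classical, and we include their short proofs.

\begin{lemma}\label{lem:laplace}
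If $\Re\alpha>0$ and $\Re\beta>0$, then
\[
\int_0^\infty\!\!\int_0^\infty e^{-\alpha x-\beta y}J_{2s-1}(2\sqrt{xy})
\frac{dx\,dy}{\sqrt{xy}}=G_s(\alpha\beta).
\]
\end{lemma}
\begin{proof}
Both sides are holomorphic in $\alpha$ and $\beta$, so we may take
$\alpha,\beta>1$. Use the power series of $J_{2s-1}$ on the left and the binomial
series on the right. Both sides become
$\sum_{j\ge0}\frac{(-1)^j\Gamma(s+j)^2}{j!\,\Gamma(2s+j)}(\alpha\beta)^{-s-j}$.
\end{proof}

The substitution $u=\sinh^2(\rho/2)$ maps the half-strip $\Re\rho>0$,
$|\Im\rho|<\pi$ conformally onto $\C\setminus(-\infty,0]$. Let $\Omega$ be the
closed half-strip with the points $0,\pm\pi i$ removed, and put
\[
\Delta=\Delta(\rho)=|1-e^{-2\rho}|=2e^{-\Re\rho}|\sinh\rho|\le2.
\]

\begin{lemma}\label{lem:A}
We have $G_s(\sinh^2(\rho/2))=e^{-s\rho}A_s(\rho)$, where $A_s$ extends smoothly to
$\Omega$ and
\begin{equation}\label{eq:A}
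A_s^{(j)}(\rho)\ll_{j,\eta}|s|^{-\eta}\Delta^{-\eta-j}
\qquad(j\ge0,\ 0<\eta\le1/2).
\end{equation}
If $s$ is real, then $A_s(\pm\pi i/2)-A_{s+2}(\pm\pi i/2)\ll s^{-3/2}$.
\end{lemma}
\begin{proof}
For $\rho>0$, substitute $x(1-x)/(x+u)=e^{-\rho-v}$. For each $v>0$ this quadratic
equation has two roots $x\in(0,1)$, and its discriminant is
$\mathfrak d=(1-e^{-v})(1-e^{-v-2\rho})$. On either branch
$|dx|/(x(1-x))=\mathfrak d^{-1/2}dv$. Thus the identity holds with
\begin{equation}\label{eq:Aint}
A_s(\rho)=2\int_0^\infty e^{-sv}(1-e^{-v})^{-1/2}(1-e^{-v-2\rho})^{-1/2}\,dv,
\end{equation}
first for $\rho>0$, and then throughout the half-strip since both sides are
holomorphic.

Rotate the contour to $\arg v=-\frac12\arg s$. On this ray $\Re v\gg|v|$ and
$\Re(sv)\gg|sv|$. With $v_0=\min(1,|v|)$, we have $|1-e^{-v}|\asymp v_0$ and
$|1-e^{-v-2\rho}|\ge1-e^{-\Re v}\gg v_0$. Consequently
\[
\Delta\le|1-e^{-v-2\rho}|+|1-e^{-v}|\ll|1-e^{-v-2\rho}|.
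\]
The $j$th derivative in $\rho$ of the integrand is therefore
$O(e^{-\Re(sv)}v_0^{\eta-1}\Delta^{-\eta-j})$, and \eqref{eq:A} follows. Finally,
by \eqref{eq:Aint} the difference in the last assertion equals
$2\int_0^\infty e^{-sv}(1-e^{-2v})^{1/2}dv\ll s^{-3/2}$.
\end{proof}

\begin{corollary}\label{cor:G}
With $D(u)=\min(1,|u|,|1+u|)$, we have
\[
G_s(u)\ll\Theta_sD(u)^{-\eps}(1+|u|)^{-6},\qquad
G_s'(u)\ll\Theta_s|s|D(u)^{-2}(1+|u|)^{-6}.
\]
\end{corollary}
\begin{proof}
The identities $\cosh(\Re\rho)=|u|+|1+u|$ and $\sinh^2\rho=4u(1+u)$ give
$e^{\Re\rho}\asymp1+|u|$ and $\Delta^2\asymp D(u)$. Now use \eqref{eq:A}, together
with $|e^{-s\rho}|\le\Theta_se^{-6\Re\rho}$ and $d\rho/du=2/\sinh\rho$.
\end{proof}

\section{Poisson summation}\label{sec:poisson}
For integers $l$ and $m$ (with $m\ne0$ in the second formula), define
\[
K(l,m)=\chi(l-m)\sum_{x\bmod q}\chi\big(x(x-l)(x-m)\big),\qquad
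\tau_q(m)=\sum_{\substack{ad=|m|\\ a,d\ge1}}R_q(\gcd(a,d)).
\]

\begin{lemma}\label{lem:second}
Let $\Re s\ge6$, $n\ge1$ and $0<\delta\le1$. Then
\begin{multline*}
2\pi\sqrt n\,\cK_s(n,\delta)=\frac{\chi(-1)}q
\sum_{\substack{l-m=n\\ lm\ne0}}\tau_q(l)\tau_q(m)K(l,m)
\sum_\pm G_s\Big(-\frac ln\pm i0\Big)\\
+\frac{Y_s(n)}\delta+O\big(\Theta_s(qn/\delta)^\eps+\Theta_s\delta|s|n^5\big),
\end{multline*}
where $Y_s(n)$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
We may assume $(n,q)=1$, since otherwise $\cK_s(n,\delta)$ and $K(l,m)$ vanish.

\emph{Step 1: the dual sum.} For every integer $m$ we have
$\chi(m)=\mathfrak g^{-1}\sum_{x\bmod q}\chi(x)e(xm/q)$, where the Gauss sum
satisfies $\mathfrak g^2=\chi(-1)q$. Therefore
\[
\chi(m_1m_2)S(m_1,m_2,n;qc)=\frac{\chi(-1)}q\sum_{a,d\bmod qc}
C\cdot e\Big(\frac{am_1+dm_2}{qc}\Big),
\]
where $C$ is the sum of $\chi(xy)$ over $x,y\bmod q$ with
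$(a-cx)(d-cy)\equiv n\pmod{qc}$. This congruence says that $ad-bc=n$ for an
integer $b$, and that $y(cx-a)\equiv dx-b\pmod q$. No prime factor of $q$ divides
both $cx-a$ and $dx-b$, since it would divide $n$. Summing over $y$ one prime at a
time gives
\begin{equation}\label{eq:C}
C=\sum_{x\bmod q}\chi\big(x(cx-a)(dx-b)\big).
\end{equation}
Apply Poisson summation in $m_1$ and $m_2$, extending the summand by zero outside
the positive quadrant. After both variables are scaled by $qc/(2\pi\sqrt n)$, the
Fourier integral is that of Lemma \ref{lem:laplace}. Hence
\begin{equation}\label{eq:dual}
2\pi\sqrt n\,\cK_s(n,\delta)=\frac{\chi(-n)}q
\sum_{\substack{ad-bc=n\\ c\ge1}}C\cdot G_s(u_\delta),\qquad
u_\delta=\frac{(\delta c-ia)(\delta c-id)}n.
\end{equation}
To justify this, note that for $\Re\alpha,\Re\beta>0$ we have
$|1+\alpha\beta|=|\alpha||\beta+1/\alpha|\ge\Re\alpha\,\Re\beta$, so
\begin{equation}\label{eq:Dlower}
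D(\alpha\beta)\ge\min(1,\Re\alpha\,\Re\beta).
\end{equation}
By Corollary \ref{cor:G} the series in \eqref{eq:dual} therefore converges
absolutely. The original summand is continuous and decays exponentially, so
Poisson summation is valid.

\emph{Step 2: the terms with $abd\ne0$.} Put $l=ad$ and $m=bc$. We claim that
\begin{equation}\label{eq:factor}
\chi(n)C=R_q(\gcd(a,d))\,R_q(\gcd(b,c))\,K(l,m).
\end{equation}
By multiplicativity we may take $q=p$. If $p\nmid cd$, both Ramanujan sums equal
$-1$, and we replace $x$ by $x\overline{cd}$ in \eqref{eq:C}. If $p\mid d$, then
$p\nmid bc$, and the identity $\sum_x\chi(x(x-z))=R_p(z)$ shows that both sides
equal $R_p(a)$. If $p\mid c$, both sides likewise equal $\chi(-1)R_p(b)$.

Next we replace $u_\delta$ by its limit as $\delta\to0^+$. For every $\delta>0$,
\[
n|u_\delta|\ge|ad|,\qquad
n^2|1+u_\delta|^2=(bc)^2+(\delta c)^2(a^2+d^2+2n)+(\delta c)^4\ge c^2.
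\]
Hence $D(u_\delta)\ge1/n$ and
$|\partial u_\delta/\partial\delta|\le2c|u_\delta|\le2n(1+|u_\delta|)^2$. By
Corollary \ref{cor:G}, the replacement changes $G_s(u_\delta)$ by
$O\big(\Theta_s\delta|s|n^3(1+|l|/n)^{-4}\big)$. Each $l$ arises from
$2\tau(|l|)\tau(|l-n|)\ll|l|+n$ quadruples, and $|C|\le q$. So the total error is
$O(\Theta_s\delta|s|n^5)$.

The pairs $(a,d)$ and $(-a,-d)$ give complex conjugate values of $u_\delta$, and
so produce the two limits $G_s(-l/n\pm i0)$, which coincide if $l<0$. With
\eqref{eq:factor}, this gives the sum in the statement.

\emph{Step 3: the terms with $b=0$.} Here $ad=n$, the variable $c\ge1$ is free,
and \eqref{eq:C} gives $C=\chi(-n)R_q(c)$. Each of the $2\tau(n)$ pairs $(a,d)$
contributes
\[
\sum_{r\mid q}\mu(q/r)\frac rq\sum_{j\ge1}\phi(\delta rj),\qquad
\phi(y)=G_s\Big(\frac{(y-ia)(y-id)}n\Big).
\]
By Corollary \ref{cor:G} and \eqref{eq:Dlower}, the function $\phi$ is integrable
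on $(0,\infty)$, and it is holomorphic and $O(\Theta_s(n/(\Re y)^2)^\eps)$ for
$\Re y>0$. Cauchy's estimate gives $\phi'(y)\ll\Theta_sy^{-1}(n/y^2)^\eps$ for
$y>0$. Thus
\[
\Big|\sum_{j\ge1}\phi(\delta rj)-\frac1{\delta r}\int_0^\infty\phi\Big|
\le\frac1{\delta r}\int_0^{\delta r}|\phi|+\int_{\delta r}^\infty|\phi'|
\ll\Theta_s(n/\delta)^\eps.
\]
The terms containing $\int_0^\infty\phi$ make up $Y_s(n)/\delta$.

\emph{Step 4: the terms with $ad=0$.} Here $bc=-n$, so there are $\tau(n)$ values
of $c$. With $j=a+d$ we have $C=\chi(n)R_q(j)$ and
$u_\delta=\delta c(\delta c-ij)/n$. Each $j\ne0$ occurs twice. The value $j=0$
occurs once and contributes $O(\Theta_s(n/\delta)^\eps)$, so we may count it twice
as well. After opening $R_q(j)$, it remains to show that
\[
\sum_{j\in r\Z}G_s\Big(\frac{\delta c(\delta c-ij)}n\Big)
\ll\Theta_s(n/\delta)^\eps\qquad\text{for each }r\mid q.
\]
This is a sum over equally spaced points of the line $\Re u=\delta^2c^2/n$. The
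integral of $G_s$ along that line is zero, as one sees by moving the line to the
right. So the sum is at most $\int|G_s'(u)||du|$ in absolute value. For $\Re u>0$,
Corollary \ref{cor:G} and Cauchy's estimate on the disc of radius $|u|/2$ about
$u$ give $G_s'(u)\ll\Theta_s|u|^{-1-\eps}$. The required bound follows.
\end{proof}

\section{Separation of variables: the archimedean factor}\label{sec:analytic}
Let $F$ be one of the three functions corresponding to Proposition
\ref{prop:main}:
\begin{equation}\label{eq:F}
G_s+G_{s+2}\ \text{ or }\ s^{-1}G_s\quad(s\ge6\text{ real}),\qquad\qquad
\Theta_s^{-1}G_s\quad(\Re s=13/2).
\end{equation}
Then $F(\sinh^2(\rho/2))=\Theta_s^{-1}e^{-s\rho}A(\rho)$, where $A$ is
$A_s+e^{-2\rho}A_{s+2}$, $s^{-1}A_s$ or $A_s$, respectively. We use this formula to
define the left side on the boundary of $\Omega$.

The boundary of $\Omega$ consists of five \emph{sides}: $(0,\infty)$,
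$\pm i(0,\pi)$ and $\pm\pi i+(0,\infty)$. On each side $\sinh\rho$ has constant
argument, and we use the coordinate
\[
y=2\log|\tanh(\rho/2)|,\qquad\frac{d\rho}{dy}=\frac12\sinh\rho.
\]
Its range is $(-\infty,0)$, $\R$ and $(0,\infty)$, respectively. Fix a side $I$ and
a number $w$ with $0\le\Re w\le2$, and let $\nu(\rho)$ be either $|\sinh(\rho/2)|$
or $|\cosh(\rho/2)|$. Define
\begin{equation}\label{eq:Psi}
\Psi(y)=|\sinh\rho|\,\nu(\rho)^{2w}F(\sinh^2(\rho/2))\qquad(\rho\in I),
\end{equation}
and set $\Psi(y)=0$ for $y$ outside the range of the coordinate.

\begin{lemma}\label{lem:fourier}
The function $\Psi$ is continuous and integrable on $\R$, and for all $\xi\in\R$,
\[
\widehat\Psi(\xi):=\int_\R\Psi(y)e^{-i\xi y}\,dy
\ll(1+|w|)^3\,\frac{\log|s|}{|s|}\Big(1+\frac{\xi^2}{|s|^2}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Write $r=\Re\rho$. For $a\in\{2,3,4\}$, call a function $B(\rho)$ on $I$ an
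\emph{amplitude of order $a$} if
\[
B^{(j)}(\rho)\ll|s|^{-1/2}e^{ar}\Delta^{-1/2-j}\qquad(0\le j\le5-a),
\]
and if in addition $B(\pm\pi i/2)\ll s^{-3/2}$ whenever $s$ is real and
$\pm\pi i/2\in I$. Put $[B]=\Theta_s^{-1}e^{-s\rho}B(\rho)\sinh\rho$, regarded as a
function of $y$. Since $\Re s\ge6$, this function is integrable and tends to zero
at both ends of $I$.

We have $|\nu^{2w}|\le e^{2r}$. The logarithmic derivative of $\nu^{2w}$ is
$w\coth(\rho/2)$ or $w\tanh(\rho/2)$, and both hyperbolic functions are
$O(\Delta^{-1})$. So $(\nu^{2w})^{(j)}\ll(1+|w|)^je^{2r}\Delta^{-j}$. By Lemma
\ref{lem:A}, it follows that $\Psi=(1+|w|)^3[B]$ with $B$ of order $2$. For
$F=G_s+G_{s+2}$ the condition at $\pm\pi i/2$ holds because $e^{-2\rho}=-1$ there.
Next,
\[
\frac1s\frac d{dy}[B]=\Big[\frac1{2s}(B\sinh\rho)'-\frac12B\sinh\rho\Big].
\]
Since $(\sinh\rho)^{(j)}\ll e^r\Delta^{1-j}$, this operation takes amplitudes of
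order $a$ to amplitudes of order $a+1$. Now $\Psi-|s|^{-2}\Psi''$ has Fourier
transform $(1+\xi^2/|s|^2)\widehat\Psi(\xi)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\int[B]\,e^{-i\xi y}\,dy\ll|s|^{-1}\log|s|
\end{equation}
for every $B$ of order $4$, uniformly in $\xi$.

\emph{The cases without oscillation.} Trivially, the integral is
\begin{equation}\label{eq:trivial}
\ll|s|^{-1/2}\int_I\Theta_s^{-1}|e^{-s\rho}|\,e^{4r}\Delta^{-1/2}\,|d\rho|.
\end{equation}
If $s$ is real and $I$ is horizontal, this is
\[
\ll s^{-1/2}\int_0^\infty e^{(4-s)r}(1+r^{-1/2})\,dr\ll s^{-1}.
\]
If $\Re s=13/2$ and $I$ is vertical, it is
\[
\ll|s|^{-1/2}\int_0^\pi e^{-|\Im s|(\pi-\theta)}(\sin\theta)^{-1/2}\,d\theta
\ll|s|^{-1}.
\]
If $\Re s=13/2$ and $|\Im s|\le1$, it is $O(1)$, which also suffices.

\emph{The oscillatory cases.} Now either $s$ is real and $I$ is vertical, or
$\Re s=13/2$, $|\Im s|>1$ and $I$ is horizontal. Write the integrand in
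\eqref{eq:goal} as $b\,e^{i\varphi}$, where
\[
b=\Theta_s^{-1}|e^{-s\rho}|B\sinh\rho,\qquad\varphi=-\Im(s\rho)-\xi y.
\]
In both cases
\[
\Big|\frac{d^2\varphi}{dy^2}\Big|=\frac18|\Im(s\sinh2\rho)|\asymp|s||\sinh2\rho|.
\]
On a subinterval $J$ of $I$, let $\|b\|_J$ be the supremum of $|b|$ plus the total
variation of $b$. The second derivative test \cite[Lemma 4.4]{T} and partial
integration show that $J$ contributes
\begin{equation}\label{eq:vdc}
\ll\|b\|_J\big(|s|\min_J|\sinh2\rho|\big)^{-1/2}.
\end{equation}
We divide $I$ according to the distance $\lambda$ from $\rho$ to
$\frac{\pi i}2\Z$.

The part with $\lambda\le1/|s|$ contributes $O(1/|s|)$, by the trivial estimate
used in \eqref{eq:trivial}.

The part with $1/|s|\le\lambda\le1$ splits into $O(\log|s|)$ intervals $J$ on each
of which $\lambda$ varies by at most a factor $2$. On these,
$|\sinh2\rho|\asymp\lambda$ and $\|b\|_J\ll|s|^{-1/2}\lambda^{1/2}$. Near $0$ and
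$\pm\pi i$ the latter bound holds because $\Delta\asymp\lambda$. Near $\pm\pi i/2$
it holds because $b(\pm\pi i/2)\ll s^{-3/2}$ and $db/d\rho\ll s^{-1/2}$. By
\eqref{eq:vdc}, each such interval contributes $O(1/|s|)$.

The part with $\lambda\ge1$ occurs only on horizontal sides. On the interval
$j\le r\le j+1$, with $j\ge1$, we have $\|b\|_J\ll|s|^{-1/2}e^{-j}$ and
$|\sinh2\rho|\gg1$. These intervals contribute $O(1/|s|)$ in total, and
\eqref{eq:goal} is proved.
\end{proof}

\section{Separation of variables: the arithmetic factor}\label{sec:arith}
\begin{lemma}\label{lem:norm}
The matrix $(K(l,m))_{l,m\bmod q}$ has $\ell^2$ operator norm $O(q^{1+\eps})$.
\end{lemma}
\begin{proof}
The matrix is the tensor product of the corresponding matrices for the primes
$p\mid q$, so it suffices to prove the bound $O(p)$ when $q=p$. The entries with
$p\mid lm$ have absolute value at most $1$, and contribute $O(\sqrt p)$ to the norm.
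On units we have $K(zl,zm)=K(l,m)$, so the remaining block is diagonalized by the
multiplicative characters $\psi$. Its eigenvalues are
\[
\sum_mK(1,m)\psi(m)=\sum_{m,x}\chi\big((1-m)x(x-1)(x-m)\big)\psi(m).
\]
The terms with $x=1$ vanish. In the others put $x=u+1$ and $m=1-uv$. The sum
becomes $\psi(-1)g(\chi_p,\psi)$, and we apply \eqref{eq:deligne}.
\end{proof}

By a \emph{block of size $L$} we mean the set of integers of one fixed sign with
absolute value in $[L,2L)$.

\begin{lemma}\label{lem:bilinear}
Let $U>0$, and let $\Phi$ be continuous and integrable with
$|\widehat\Phi(\xi)|\le U^{-1}(1+\xi^2/U^2)^{-1}$. If $(\alpha_l)$ and $(\beta_m)$
are supported on blocks of size at most $X$, then
\[
\sum_{l,m}\alpha_l\beta_mK(l,m)\Phi(\log|l/m|)
\ll q^{1+\eps}\Big(1+\frac X{qU}\Big)\|\alpha\|_2\|\beta\|_2.
\]
\end{lemma}
\begin{proof}
Apply Fourier inversion to $\Phi$, and sort $l$ and $m$ into classes modulo $q$.
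By Lemma \ref{lem:norm} and Cauchy's inequality, the sum is
$O\big(q^{1+\eps}Q(\alpha)^{1/2}Q(\beta)^{1/2}\big)$, where
\[
Q(\alpha)=\int_\R\sum_{x\bmod q}
\Big|\sum_{l\equiv x\bmod q}\alpha_l|l|^{i\xi}\Big|^2\frac{d\xi}{U(1+\xi^2/U^2)}
=\pi\sum_{l\equiv l'\bmod q}\alpha_l\overline{\alpha_{l'}}\,e^{-U|\log(l/l')|}.
\]
Since $|\log(l/l')|\ge|l-l'|/(2X)$ and
$2|\alpha_l\alpha_{l'}|\le|\alpha_l|^2+|\alpha_{l'}|^2$, we get
\[
Q(\alpha)\le\pi\|\alpha\|_2^2\sum_{j\in\Z}e^{-qU|j|/(2X)}
\ll\Big(1+\frac X{qU}\Big)\|\alpha\|_2^2.\qedhere
\]
\end{proof}

We shall apply this with coefficients built from $\tau_q$. If $ad=|m|$, then
$|R_q(\gcd(a,d))|\le\gcd(a,d,q)$, and the square of the right side divides $m$.
Hence
\begin{equation}\label{eq:tauq}
\sum_{M\le m<2M}\frac{|\tau_q(m)|^2}m
\ll M^{-1+\eps}\sum_{r\mid q}r^2\,\#\{1\le m<2M:r^2\mid m\}\ll(qM)^\eps.
\end{equation}

\section{Conclusion of the proof}
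\begin{proof}[Proof of Proposition \ref{prop:main}]
Insert Lemma \ref{lem:second} into each of the three expressions to be bounded.
The terms $Y_s(n)/\delta$ cancel in $2\cK_s(n,2\delta)-\cK_s(n,\delta)$. The error
terms contribute
\[
\ll\sum_n\frac{|V(n)|}n\big((qn/\delta)^\eps+\delta|s|n^5\big)
\ll(N/\delta)^\eps+\delta N^7.
\]
It remains to show, for each $F$ in \eqref{eq:F} and each sign, that
\begin{equation}\label{eq:final}
\frac1q\sum_{\substack{l>m\\ lm\ne0}}\tau_q(l)\tau_q(m)K(l,m)\frac{V(n)}n
F\Big(-\frac ln\pm i0\Big)\ll N^\eps,\qquad\text{where }n=l-m.
\end{equation}
The series converges absolutely, by Corollary \ref{cor:G}. Restrict $l$ and $m$ to
blocks whose sizes $L$ and $M$ are powers of $2$, and put $X=\max(L,M)$.

Write $-l/n\pm i0=\sinh^2(\rho/2)$. Then $-m/n=\cosh^2(\rho/2)$, so
\[
y=\log|l/m|,\qquad|\sinh\rho|=\frac{2\sqrt{|lm|}}n.
\]
The point $\rho$ lies on the side $(0,\infty)$ if $l,m<0$, on $\pm i(0,\pi)$ if
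$l>0>m$, and on $\pm\pi i+(0,\infty)$ if $l,m>0$. In each case the condition $l>m$
says exactly that $\log|l/m|$ is in the range of the coordinate $y$ on that side.
It is therefore enforced by the support of $\Psi$.

If $L\ge M$, take $\nu=|\sinh(\rho/2)|$ in \eqref{eq:Psi}. Then
\[
n^{-1-w}F\Big(-\frac ln\pm i0\Big)=\frac{|l|^{-w}}{2\sqrt{|lm|}}\,\Psi(\log|l/m|).
\]
If $L<M$, take $\nu=|\cosh(\rho/2)|$, which gives the same identity with $|m|^{-w}$
in place of $|l|^{-w}$. Write $V(n)$ as an integral over $\Re w=a$, where
$0<a\le2$. Lemma \ref{lem:fourier}, Lemma \ref{lem:bilinear} with $U=|s|$, and
\eqref{eq:tauq} show that our pair of blocks contributes
\[
\ll(NX)^\eps\Big(1+\frac XN\Big)\Big(\frac NX\Big)^a
\]
to \eqref{eq:final}. Choose $a=\eps$ when $X\le N$ and $a=2$ when $X>N$. There are
$O(\log2X)$ pairs of blocks for each $X$, so summing over them gives
\eqref{eq:final}. This proves Proposition \ref{prop:main}, and with it Theorem
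\ref{thm:main}.
\end{proof}

\end{document}
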